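\documentclass[reprint,amsmath,amssymb,aps,pra,floatfix,nofootinbib]{revtex4-1}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalise]{cleveref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\XY}{XY}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\CNOT}{CNOT}
\DeclareMathOperator{\SWAP}{SWAP}
\DeclareMathOperator{\iSWAP}{iSWAP}
\DeclareMathOperator{\siSWAP}{\sqrt{iSWAP}}

\begin{document}

\title{Implementation of XY circuits with one fixed pulse per gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any gate of the $\XY$ family can be built from two applications of one calibrated $\siSWAP$ pulse, and two pulses per gate has remained the cost of the networks used in quantum chemistry and spin-chain simulation. Here we show that such a network costs half as much as its gates do separately. A brick-wall circuit of $G$ $\XY$ gates with arbitrary angles on a chain of $N$ qubits can be implemented exactly with at most $G+7N$ $\siSWAP$ pulses. The construction runs on a two-leg ladder, needs no ancillas, and has a pulse schedule that is independent of the angles. It lowers the cost of an arbitrary real orbital rotation from $N(N-1)$ pulses to $N^2/2+O(N)$ at the same leading-order depth, and it similarly halves the cost of real Slater determinants. The same counts hold for $\CZ$ pulses, for which we prove that one pulse per gate is asymptotically optimal on a ladder while two are necessary on a line. For $\siSWAP$ pulses we prove lower bounds of $0.648$ pulses per gate on a ladder and $1.296$ on a line.
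\end{abstract}
\maketitle

\section{Introduction}

Entangling pulses account for most of the error in a circuit run without error correction, and every distinct pulse adds to the work of calibrating the processor. One would therefore like to obtain continuous families of gates from a single pulse, played as few times as possible.

A prominent example is the $\XY$ family,
\begin{align}
\XY(\beta,\theta)=
\begin{pmatrix}
1&0&0&0\\
0&\cos\frac{\theta}{2}& i e^{i\beta}\sin\frac{\theta}{2}&0\\
0& i e^{-i\beta}\sin\frac{\theta}{2}&\cos\frac{\theta}{2}&0\\
0&0&0&1
\end{pmatrix},
\label{eq:xy}
\end{align}
which contains $\iSWAP=\XY(0,\pi)$ and $\siSWAP=\XY(0,\pi/2)$. Abrams \emph{et al.}~\cite{Abrams} implemented every member with two phase-shifted copies of one $\siSWAP$ pulse. For an isolated gate this cannot be improved, since one pulse dressed with single-qubit gates yields only one local equivalence class.

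In applications, however, $\XY$ gates come in networks. A change of orbital basis on $N$ modes takes $N(N-1)/2$ of them~\cite{Kivlichan}, and a Slater determinant of $\eta$ particles takes $\eta(N-\eta)$~\cite{Jiang}. These networks have been run with two $\siSWAP$ pulses per gate~\cite{HartreeFock}. Later work has shown that two pulses reach a much larger set of two-qubit gates~\cite{Peterson,Huang}, that an XY-chain evolution of any length compresses to $N(N-1)$ $\CNOT$s~\cite{Kokcu,Camps}, and how to minimize the number of matchgates in state preparation~\cite{Langer}. Each gate can also be made with one pulse if a continuous family of pulses is calibrated~\cite{Foxen,AshN}. With a fixed pulse, the lowest count we know of for a generic real orbital rotation is still $N(N-1)$, for any connectivity.

In this paper we halve that rate while calibrating nothing beyond $\siSWAP$ and single-qubit gates. For a brick-wall circuit of $G$ $\XY$ gates on $N$ qubits, defined in \cref{sec:circuits}, we give an exact implementation whose number of pulses is
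\begin{equation}
P\le G+7N,
\label{eq:main}
\end{equation}
in place of $2G$. We first move to a frame in which the chain splits into two independent halves. We then regroup the rotations so that each pair of pulses carries four half-gates rather than two. Next we prove lower bounds, and apply the construction to orbital rotations. Finally we treat other pulses, anisotropic gates, and Gaussian states with pairing. All results are analytical.

Both ingredients have a history. The equivalence of the XY chain to two Ising chains is classical~\cite{Perk,Peschel}, and was written as a $\CNOT$ circuit in Ref.~\cite{Schaller}. Merging Ising rotations into two-qubit matchgates is used in Refs.~\cite{Kokcu,Camps,Langer}. The closest work, Ref.~\cite{Kokcu}, splits the XY chain into two commuting chains and then recombines them on the same qubits to arrive at $N(N-1)$ $\CNOT$s. Our contribution is to show that moving the two chains onto different qubits gains a further factor of two, and to determine when this is optimal.

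\section{XY Circuits on a Chain}\label{sec:circuits}

Consider $N=2M$ qubits, adding an idle qubit if the number is odd. Bond $j$ joins qubits $j$ and $j+1$. A \emph{brick-wall circuit} has layers $\ell=1,\dots,D$, and layer $\ell$ has a slot on each bond $j\equiv\ell\pmod 2$. On bond $j$ the gates fill $T_j$ consecutive slots, so that $G=\sum_jT_j$. This covers rectangular, triangular and parallelogram networks. Every gate has its own angle $\theta$, while the phase $\beta=\beta_j$ may depend only on the bond.

The phases are easily removed. Let $n_j=\ket1\bra1_j$ and choose $\varphi_{j+1}-\varphi_j=\beta_j$. Conjugation by $\exp(i\sum_j\varphi_jn_j)$ then takes $\XY(0,\theta)$ to $\XY(\beta_j,\theta)$ on every bond at once. It therefore suffices to treat circuits of the gates
\begin{equation}
A_j(s,t)=\exp\left[i\left(sX_jX_{j+1}+tY_jY_{j+1}\right)\right],
\end{equation}
of which $\XY(0,\theta)$ is the case $s=t=\theta/4$. We will not need $s=t$. Throughout, operators act from right to left and global phases are ignored.

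The hardware is a two-leg ladder with $M$ rungs, such as two adjacent rows of a square lattice. At the input and the output, rung $k$ holds qubits $2k-1$ and $2k$ in either order. In particular, the chain may snake through the ladder. Each coupler provides one pulse, $\siSWAP$, and we do not count single-qubit gates.

We call a gate a \emph{two-pulse gate} if it equals $e^{i(\mu XX+\nu YY)}$ up to single-qubit gates. Every such gate can be made with two $\siSWAP$ pulses. This is a case of a theorem of Huang \emph{et al.}~\cite{Huang}, and \cref{app:two} gives explicit angles with a proof. A $\CNOT$ is a two-pulse gate. So is the product of two oppositely directed $\CNOT$s, which is locally equivalent to $\iSWAP$~\cite{Schuch}.

\section{Dual Frame Considerations}\label{sec:frame}

Let $C$ be the permutation of basis states that computes running parities,
\begin{equation}
C\ket{x_1\dots x_N}=\ket{y_1\dots y_N},\qquad y_j=x_1\oplus\dots\oplus x_j .
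\end{equation}
Flipping $x_j$ and $x_{j+1}$ flips $y_j$ alone, and $x_j\oplus x_{j+1}=y_{j-1}\oplus y_{j+1}$ with $y_0=0$. Hence $C$ conjugates $X_jX_{j+1}$ to $X_j$, and $Z_jZ_{j+1}$ to $Z_{j-1}Z_{j+1}$, where $Z_0=1$. The rotation $Q=e^{-i\pi X/4}$ fixes $X$ and takes $Y$ to $Z$. With $V=CQ^{\otimes N}$ we obtain
\begin{equation}
V A_j(s,t)V^\dagger=e^{isX_j}\,e^{itZ_{j-1}Z_{j+1}} .
\label{eq:dual}
\end{equation}
In this \emph{dual frame}, half of each gate is a single-qubit rotation. The other half couples two qubits whose indices have the same parity. We place $y_{2k-1}$ on the upper site of rung $k$ and $y_{2k}$ on the lower site. All couplings in \cref{eq:dual} then run along the legs, and the two legs evolve independently.

The map $C$, with this placement, is implemented in three stages.
\begin{enumerate}
\item On every rung $k$, put $x_{2k}$ on the upper site and $x_{2k-1}\oplus x_{2k}$ on the lower site. Depending on the input order, this takes one $\CNOT$ or two opposite $\CNOT$s.
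\item For $k=1,\dots,M-1$ in turn, apply a $\CNOT$ along the lower leg from rung $k$ to rung $k+1$. The lower site of rung $k$ now holds $y_{2k}$.
\item On every rung, apply a $\CNOT$ from the lower site to the upper site. The latter now holds $x_{2k}\oplus y_{2k}=y_{2k-1}$.
\end{enumerate}
These are $3M-1$ two-pulse gates, so $V$ and $V^\dagger$ each cost at most
\begin{equation}
P_V=3N-2
\label{eq:pv}
\end{equation}
pulses, whatever the depth of the circuit between them.

If all odd qubits start on the lower leg, there is a cheaper but slower sequential version. For $k=1,\dots,M$, two opposite $\CNOT$s take the (upper, lower) contents of rung $k$ from $(x_{2k},y_{2k-1})$ to $(y_{2k-1},y_{2k})$. For $k<M$, a $\CNOT$ along the lower leg then turns $x_{2k+1}$ into $y_{2k+1}$. This gives $P_V=2N-2$.

\section{XY Circuit Decomposition}\label{sec:decomp}

The change of frame saves nothing by itself, since each gate still contains a $ZZ$ rotation that would take two pulses. The saving comes from performing these rotations two at a time.

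Write $s_{j,\ell}$ and $t_{j,\ell}$ for the angles of the gate on bond $j$ in layer $\ell$, with zero for absent gates. Fix the leg whose qubits have indices of parity $p$, and call the coupler between its qubits $j-1$ and $j+1$ \emph{link} $j$. By \cref{eq:dual}, the evolution $W_p$ of this leg alternates between the layers
\begin{align}
K_\ell&=\prod_{j\equiv p}e^{is_{j,\ell}X_j} &&(\ell\equiv p),\\
J_\ell&=\prod_{j\not\equiv p}e^{it_{j,\ell}Z_{j-1}Z_{j+1}} &&(\ell\not\equiv p),
\end{align}
with congruences modulo 2.

Choose $\sigma\in\{1,3\}$. For $\ell\equiv p$, let $J_{\ell\pm1}^{(\ell)}$ contain those factors of $J_{\ell\pm1}$ for which $j+\ell\equiv\sigma\pmod4$. Each link of the leg satisfies this condition for exactly one of $\ell$ and $\ell+2$. The factors of $J_{\ell+1}$ commute, so $J_{\ell+1}=J_{\ell+1}^{(\ell+2)}J_{\ell+1}^{(\ell)}$. It follows that
\begin{equation}
W_p=\prod_{\substack{0\le\ell\le D+1\\ \ell\equiv p}}\left(J_{\ell+1}^{(\ell)}\,K_\ell\,J_{\ell-1}^{(\ell)}\right),
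\label{eq:regroup}
\end{equation}
with later layers on the left. The links in one bracket are four apart, so they share no qubit. Apart from single-qubit gates at the ends of the leg, each bracket is thus a tensor product of the blocks
\begin{align}
B_{j,\ell}={}&e^{it_{j,\ell+1}Z_{j-1}Z_{j+1}}\nonumber\\
&\times e^{i(s_{j-1,\ell}X_{j-1}+s_{j+1,\ell}X_{j+1})}\nonumber\\
&\times e^{it_{j,\ell-1}Z_{j-1}Z_{j+1}} .
\label{eq:block}
\end{align}
A block collects one half of each of the four gates that surround the point $(j,\ell)$ of the brick wall.

Every block is a two-pulse gate. To see this, label its qubits 1 and 2 and note that it commutes with $X_1X_2$. On the two-dimensional eigenspace $X_1X_2=\pm1$ we have $X_2=\pm X_1$ and $Y_1Y_2=\mp Z_1Z_2$. There $X_1$ and $Z_1Z_2$ act as anticommuting Pauli matrices, and the block is an element of $SU(2)$ with an Euler decomposition $e^{i\alpha_\pm X_1}e^{i\chi_\pm Z_1Z_2}e^{i\omega_\pm X_1}$. Solving $\alpha\pm\alpha'=\alpha_\pm$, $\chi\mp\chi'=\chi_\pm$ and $\omega\pm\omega'=\omega_\pm$ gives
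\begin{equation}
B=e^{i(\alpha X_1+\alpha'X_2)}\,e^{i(\chi Z_1Z_2+\chi'Y_1Y_2)}\,e^{i(\omega X_1+\omega'X_2)}
\label{eq:euler}
\end{equation}
on both eigenspaces. A Hadamard on each qubit brings the middle factor to the required form.

It remains to count. A block needs pulses only if at least one of its two $ZZ$ rotations is present. Suppose the gates on bond $j$ occupy layers $\ell_j,\ell_j+2,\dots,\ell_j+2T_j-2$. The blocks that can contain their $ZZ$ rotations have $\ell=\ell_j-1,\ell_j+1,\dots,\ell_j+2T_j-1$. There are $T_j+1$ of these, and each belongs to exactly one of the two choices of $\sigma$. Averaged over $\sigma$, link $j$ therefore costs at most $T_j+1$ pulses. We pick the better $\sigma$ on each leg. Link 1 is free because $Z_0=1$. The whole circuit is $V^\dagger(W_1\otimes W_0)V$, and so
\begin{equation}
P\le\sum_{j=2}^{N-1}(T_j+1)+2P_V=G-T_1+N-2+2P_V .
\label{eq:count}
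\end{equation}
Together with \cref{eq:pv}, this proves \cref{eq:main}.

The positions of the pulses depend only on the shape of the circuit. As in Ref.~\cite{Abrams}, the angles enter through single-qubit gates alone, and the duration is the same for all angles. The two legs run in parallel, so \cref{eq:regroup} takes at most $D+3$ layers of pulses, compared with $2D$ for gate-by-gate compilation.

\section{Pulse Count Results}\label{sec:results}

We now ask whether fewer pulses could suffice, and whether the ladder is needed. Consider the full brick wall of even depth $D\le N/2$ in which every gate is an $\iSWAP$. It has $G=D(N-1)/2$ gates. Let $w=1$ for a line, with the qubits in their natural order, and $w=2$ for the ladder. We show in \cref{app:lower} that any implementation with process fidelity $F$ uses
\begin{equation}
P\ge\frac{D(N-2D)-N\log_2(1/F)}{2w\log_2\kappa}
\label{eq:lower}
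\end{equation}
pulses, even with ancillas at every site. Here $\kappa=\sqrt2$ for $\CZ$, $\kappa=1+1/\sqrt2$ for $\siSWAP$, and $\kappa=2$ if any two-qubit gate counts as one pulse. For $1\ll D\ll N$ and fixed $F$, this reads $P/G\ge(1-o(1))/(w\log_2\kappa)$.

\begin{table}[b]
\caption{Worst-case number of pulses per $\XY$ gate for $1\ll D\ll N$. A single number means that the upper and lower bounds agree. The upper bounds are from gate-by-gate compilation on the line, and from \cref{eq:main,sec:ext} on the ladder.}
\label{tab:rates}
\begin{ruledtabular}
\begin{tabular}{lcc}
Pulse & Line & Ladder\\ \hline
$\siSWAP$, with $Z$ rotations only & 2 & \\
$\siSWAP$ & 1.296 to 2 & 0.648 to 1\\
$\CZ$ & 2 & 1\\
Any two-qubit gate & 1 & $1/2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The resulting rates are in \cref{tab:rates}. The construction is asymptotically optimal on the ladder for $\CZ$ pulses and for arbitrary two-qubit gates. For exact implementations these two statements hold at almost every choice of angles, and not only at the $\iSWAP$ point. On a line, one $\siSWAP$ per gate is impossible. If the only other controls on the line are $Z$ rotations, \cref{app:lower} shows that the two pulses per gate of Ref.~\cite{Abrams} are optimal.

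The price of the saving is more single-qubit gates. With virtual $Z$ rotations, any single-qubit gate takes two microwave $\pi/2$ pulses~\cite{McKay}. Each block needs one gate per qubit before its first entangling pulse, and one $X$ rotation between the two (\cref{app:two}). To leading order, each $\XY$ gate thus trades one entangling pulse for three $\pi/2$ pulses. As a rough guide, if gate errors simply add, this pays when an entangling pulse has more than three times the error of a $\pi/2$ pulse. The fidelities in Ref.~\cite{Abrams} correspond to a ratio of about eight.

\subsection{Reducing Pulse Count in Orbital Rotations}

Let $f_j=Z_1\cdots Z_{j-1}(X_j+iY_j)/2$ be the Jordan--Wigner fermions. A real orbital rotation transforms them by an orthogonal matrix $O$. Such rotations are the basic step in Hartree--Fock circuits~\cite{HartreeFock} and in low-rank Trotter and measurement schemes~\cite{Motta,Huggins} with real orbitals. The Givens rotation $\exp[\frac\theta2(f_j^\dagger f_{j+1}-f_{j+1}^\dagger f_j)]$ is exactly $\XY(\pi/2,\theta)$, so all of its instances have the same phase $\beta$.

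We use the triangular decomposition~\cite{Reck,Kivlichan}. A sweep of Givens rotations over bonds $1,\dots,N-1$ maps the last column of $O^{-1}$ to the last unit vector. We repeat on the remaining block with sweeps that are each one bond shorter. This expresses $O$, up to a sign implemented by a $Z$ gate, as a brick-wall circuit in which bond $j$ is used in layers
\begin{equation}
\ell=j,\;j+2,\;\dots,\;2N-2-j .
\label{eq:triangle}
\end{equation}
Thus $T_j=N-j$, and \cref{eq:count} becomes
\begin{equation}
P\le\tfrac12N(N-1)-1+2P_V=\tfrac12N^2+O(N).
\label{eq:orbital}
\end{equation}
\Cref{tab:counts} evaluates this bound. With the sequential frame change, it is below $N(N-1)$ for every even $N\ge8$.

\begin{table}[t]
\caption{Pulses for an arbitrary real orbital rotation. The last three columns are the bound of \cref{eq:orbital} with $P_V=3N-2$, $2N-2$ and $3N/2-1$. The last two assume that the odd qubits start on the lower leg.}
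\label{tab:counts}
\begin{ruledtabular}
\begin{tabular}{rrrrr}
$N$ & $N(N-1)$ & $\siSWAP$ & $\siSWAP$ (seq.) & $\CZ$\\ \hline
8 & 56 & 71 & 55 & 49\\
12 & 132 & 133 & 109 & 99\\
20 & 380 & 305 & 265 & 247\\
50 & 2450 & 1520 & 1420 & 1372\\
100 & 9900 & 5545 & 5345 & 5247\\
\end{tabular}
\end{ruledtabular}
\end{table}

The saving does not cost depth. The three-stage frame change fits into the empty corners beside the triangle, and the whole rotation takes at most $2N+14$ layers of pulses (\cref{app:depth}). The rectangular network~\cite{Clements}, compiled gate by gate, takes $2N$. With more hardware the depth is halved too. Stage 2 of $V$ can be done with $O(N)$ gates in logarithmic depth using long-range couplers~\cite{Ladner}, or in constant depth using ancillas and feed-forward~\cite{Baumer}. Applying \cref{eq:regroup} to the rectangular network, which has $D=N$, then gives $N+O(\log N)$ layers.

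A Slater determinant of $\eta$ real orbitals is prepared from a basis state by a parallelogram of $\eta(N-\eta)$ real Givens rotations~\cite{Jiang}. Rotation $(r,q)$, with $1\le r\le\eta$ and $1\le q\le N-\eta$, acts on bond $\eta-r+q$ at time $r+q-1$. Up to a shift of the layer index this is a brick-wall circuit, so the state costs at most $\eta(N-\eta)+7N$ pulses rather than $2\eta(N-\eta)$.

\section{Extensions to other gates and states}\label{sec:ext}

The construction used only two-pulse gates, so it works with any pulse that makes these in two applications. One such pulse is $\CZ$, since
\begin{equation}
e^{i(\mu XX+\nu ZZ)}=\CNOT\,\big(e^{i\mu X}\otimes e^{i\nu Z}\big)\,\CNOT .
\end{equation}
With $\CZ$ pulses and the odd qubits on the lower leg, each gate in the three stages of $V$ is a single pulse, so $P_V=3N/2-1$. If $e^{i(\mu XX+\nu YY)}$ is available natively~\cite{AshN}, the count is at most $(G+7N)/2$ two-qubit gates. This is asymptotically half the number used by running every $\XY$ gate natively.

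Because $s$ and $t$ were independent, \cref{eq:main} also covers anisotropic gates. The compressed evolution of an XY chain with arbitrary time-dependent $XX$ and $YY$ couplings is a triangle of gates $A_j(s,t)$~\cite{Kokcu}. Its cost drops from $N(N-1)$ $\CNOT$s to $N^2/2+O(N)$.

Some states need only one leg. Define the Majorana operators $a_j=f_j+f_j^\dagger$ and $b_j=-i(f_j-f_j^\dagger)$. A quadratic Hamiltonian with real hopping and pairing terms has the form $i\sum_{jk}h_{jk}a_jb_k$ up to a constant. By the singular value decomposition of $h$, it has a basis of Gaussian eigenstates in which the only nontrivial two-point correlations are $\langle ia_jb_k\rangle=R_{jk}$, with $R$ orthogonal. A computational basis state has a diagonal matrix $R_0$ of signs, which we choose so that $\det R_0=\det R$. Rotating the $a_j$ alone by $RR_0\in SO(N)$ then prepares the desired state.

We decompose this rotation as in \cref{eq:triangle}. Its generators are $ia_ja_{j+1}=Y_jX_{j+1}$. After conjugating the odd qubits by $e^{-i\pi Z/4}$, they become $\pm X_jX_{j+1}$ on odd bonds and $\pm Y_jY_{j+1}$ on even bonds. The odd links therefore have $t=0$ and need no pulses, which leaves
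\begin{equation}
P\le\sum_{k=1}^{M-1}(N-2k+1)+2P_V\le\tfrac14N^2+6N .
\end{equation}
For comparison, the matchgate circuits of Ref.~\cite{Langer} use up to $N^2/4$ two-qubit gates, generically at two pulses each. There is no conflict with their optimality among matchgate circuits, because $V$ is not a matchgate circuit.

\section{Conclusion}

We have shown that large brick-wall circuits of $\XY$ gates can be implemented exactly with one fixed $\siSWAP$ pulse per gate, plus an overhead linear in the number of qubits. This halves the leading pulse count of real orbital rotations, real Slater determinants and XY-chain evolutions. The rate is optimal on a ladder for $\CZ$ pulses, and it cannot be reached on a line with either $\CZ$ or $\siSWAP$.

Three questions remain open. The optimal rate for $\siSWAP$ on a ladder lies between $0.648$ and $1$. Our construction needs one phase $\beta$ per bond, so it does not improve general complex orbital rotations. Finally, we have not shown that $N^2/2$ is optimal for real ones. With unrestricted connectivity, parameter counting~\cite{Shende} gives only $N^2/10-O(N)$, since each $\siSWAP$ admits five new single-qubit parameters.

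\begin{thebibliography}{99}
\bibitem{Abrams} D. M. Abrams, N. Didier, B. R. Johnson, M. P. da Silva, and C. A. Ryan, arXiv:1912.04424; Nat. Electron. \textbf{3}, 744 (2020).
\bibitem{Kivlichan} I. D. Kivlichan \emph{et al.}, Phys. Rev. Lett. \textbf{120}, 110501 (2018).
\bibitem{Jiang} Z. Jiang, K. J. Sung, K. Kechedzhi, V. N. Smelyanskiy, and S. Boixo, Phys. Rev. Applied \textbf{9}, 044036 (2018).
\bibitem{HartreeFock} Google AI Quantum and Collaborators, Science \textbf{369}, 1084 (2020).
\bibitem{Peterson} E. C. Peterson, G. E. Crooks, and R. S. Smith, Quantum \textbf{4}, 247 (2020).
\bibitem{Huang} C. Huang \emph{et al.}, Phys. Rev. Lett. \textbf{130}, 070601 (2023).
\bibitem{Kokcu} E. K\"okc\"u \emph{et al.}, Phys. Rev. A \textbf{105}, 032420 (2022).
\bibitem{Camps} D. Camps \emph{et al.}, arXiv:2108.03283.
\bibitem{Langer} M. Langer, R. Morral-Yepes, A. Gammon-Smith, F. Pollmann, and B. Kraus, arXiv:2603.05675.
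\bibitem{Foxen} B. Foxen \emph{et al.}, Phys. Rev. Lett. \textbf{125}, 120504 (2020).
\bibitem{AshN} J. Chen, D. Ding, W. Gong, C. Huang, and Q. Ye, arXiv:2312.05652.
\bibitem{Perk} J. H. H. Perk and H. W. Capel, Physica A \textbf{89}, 265 (1977).
\bibitem{Peschel} I. Peschel and K. D. Schotte, Z. Phys. B \textbf{54}, 305 (1984).
\bibitem{Schaller} G. Schaller and R. Sch\"utzhold, arXiv:1601.01494.
\bibitem{Schuch} N. Schuch and J. Siewert, Phys. Rev. A \textbf{67}, 032301 (2003).
\bibitem{McKay} D. C. McKay \emph{et al.}, Phys. Rev. A \textbf{96}, 022330 (2017).
\bibitem{Motta} M. Motta \emph{et al.}, npj Quantum Inf. \textbf{7}, 83 (2021).
\bibitem{Huggins} W. J. Huggins \emph{et al.}, npj Quantum Inf. \textbf{7}, 23 (2021).
\bibitem{Reck} M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys. Rev. Lett. \textbf{73}, 58 (1994).
\bibitem{Clements} W. R. Clements \emph{et al.}, Optica \textbf{3}, 1460 (2016).
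\bibitem{Ladner} R. E. Ladner and M. J. Fischer, J. ACM \textbf{27}, 831 (1980).
\bibitem{Baumer} E. B\"aumer and S. Woerner, arXiv:2408.03064.
\bibitem{Shende} V. V. Shende, I. L. Markov, and S. S. Bullock, Phys. Rev. A \textbf{69}, 062321 (2004).
\bibitem{Nielsen} M. A. Nielsen \emph{et al.}, Phys. Rev. A \textbf{67}, 052301 (2003).
\bibitem{Qiu} L. Qiu, Y. Zhang, and C.-K. Li, SIAM J. Matrix Anal. Appl. \textbf{27}, 507 (2005).
\end{thebibliography}

\appendix

\section{Two-Pulse Gates}\label{app:two}

Single-qubit gates can shift $\mu$ or $\nu$ in $e^{i(\mu XX+\nu YY)}$ by $\pi/2$, reverse either sign, or exchange the two. We may thus take $0\le\nu\le\mu\le\pi/4$. Let $S=\siSWAP=e^{i\pi(XX+YY)/8}$ and $L=e^{i\gamma Z_1}e^{i\delta X_2}$. We verify the case of the decomposition in Ref.~\cite{Huang} that we need: $SLS$ is locally equivalent to $e^{i(\mu XX+\nu YY)}$ when
\begin{align}
\sin^2\delta&=\cos2\nu-\cos2\mu,\nonumber\\
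\sin^2\gamma\,\cos^2\delta&=\cos2\mu\cos2\nu .
\label{eq:angles}
\end{align}
These equations are solvable, because the first gives $\cos^2\delta-\cos2\mu\cos2\nu=(1-\cos2\nu)(1+\cos2\mu)\ge0$. For $\mu=\nu$ we have $\delta=0$, which is the phase-only scheme of Ref.~\cite{Abrams}.

For $U\in SU(4)$ let $\tilde U=(YY)U^T(YY)$. Two gates in $SU(4)$ are locally equivalent if their matrices $U\tilde U$ have the same spectrum~\cite{Shende}. That spectrum is fixed by its first two elementary symmetric functions $e_1$ and $e_2$, since $e_3=\bar e_1$ and $e_4=1$. For the target, the eigenvalues are $e^{\pm2i(\mu+\nu)}$ and $e^{\pm2i(\mu-\nu)}$, so
\begin{align}
e_1&=4\cos2\mu\cos2\nu,\nonumber\\
e_2&=4(\cos2\nu-\cos2\mu)^2-2+2e_1 .
\label{eq:target}
\end{align}

For $U=SLS$ we have $\tilde S=S$ and $\tilde L=L^\dagger$, so $U\tilde U$ is similar to $LS^2L^\dagger S^2$. Write $S^2=e^{i\pi/4}\SWAP\,E$ with $E=e^{-i\pi ZZ/4}$. Using $EX_1E^\dagger=Y_1Z_2$ and $E^2=-iZ_1Z_2$, we find
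\begin{equation}
LS^2L^\dagger S^2=e^{i\gamma Z_1}\,\Gamma\,e^{-i\gamma Z_2}Z_1Z_2,
\end{equation}
where, with $c=\cos\delta$ and $d=\sin\delta$,
\begin{align}
\Gamma&=e^{i\delta X_2}e^{-i\delta Y_1Z_2}\nonumber\\
&=c^2+icd\,(X_2-Y_1Z_2)-id^2\,Y_1Y_2 .
\end{align}
Hence $U\tilde U$ is similar to $\mathrm{diag}(1,-e^{2i\gamma},-e^{-2i\gamma},1)\,\Gamma$. The diagonal entries of $\Gamma$ all equal $c^2$. Its principal $2\times2$ minors equal $c^2$ for basis states that differ in one bit, and $c^4+d^4$ for those that differ in both. Therefore
\begin{align}
e_1&=4c^2\sin^2\gamma,\nonumber\\
e_2&=2(c^4+d^4)-4c^2\cos2\gamma=4d^4-2+2e_1 ,
\end{align}
which agrees with \cref{eq:target} under \cref{eq:angles}.

\section{Lower Bounds}\label{app:lower}

We use the standard method of bounding the growth of Schmidt coefficients across a cut~\cite{Nielsen}. The brick wall of $\iSWAP$s permutes the qubits by some permutation $\tau$ and applies phases that depend on the basis state. A qubit that starts at position $i$ with $D<i\le N-D$ is swapped in every layer, always in the same direction. It therefore moves by $D$ sites on the line, or by $D/2$ rungs on the ladder. Cut the hardware between neighboring sites or rungs, and let $n_m$ be the number of qubits that $\tau$ carries across cut $m$, in either direction. Then
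\begin{equation}
\sum_mn_m\ge D(N-2D)/w .
\label{eq:moves}
\end{equation}

Maximally entangle every input qubit with a reference at the same location. The ideal output is
\begin{equation}
\ket\psi=2^{-N/2}\sum_xe^{i\phi(x)}\ket{x}_{\rm ref}\ket{\tau x}.
\end{equation}
The bit of a qubit that crosses cut $m$ is recorded on both sides of it. The coefficient matrix of $\ket\psi$ across that cut is thus block diagonal, with $2^{n_m}$ blocks of squared Frobenius norm $2^{-n_m}$ each. No Schmidt coefficient of $\ket\psi$ exceeds $2^{-n_m/2}$.

Now run any circuit on the same input, with ancillas starting in a product state. Let $\Sigma$ be the sum of the Schmidt coefficients across cut $m$, which is the trace norm of the coefficient matrix. Initially $\Sigma=1$, and gates on one side of the cut leave it unchanged. A crossing gate $\sum_r\lambda_r\,U_r\otimes U_r'$, with unitary $U_r$ and $U'_r$, multiplies $\Sigma$ by at most $\kappa=\sum_r|\lambda_r|$.

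The gate $\CZ$ is locally equivalent to $(1+iZZ)/\sqrt2$, so $\kappa=\sqrt2$. Expanding $e^{i\pi XX/8}e^{i\pi YY/8}$ gives $\kappa=(\cos\frac\pi8+\sin\frac\pi8)^2=1+1/\sqrt2$ for $\siSWAP$. Any two-qubit gate is locally equivalent to a combination of $1$, $XX$, $YY$ and $ZZ$ with $\sum_r|\lambda_r|^2=1$, so $\kappa\le2$.

Let $\ket\Phi$ be the output of a circuit with $P_m$ pulses across cut $m$. The process fidelity is $F=\max_\xi|\langle\psi\otimes\xi|\Phi\rangle|^2$, maximized over ancilla states $\ket\xi$. The Schmidt coefficients of $\ket{\psi\otimes\xi}$ are again at most $2^{-n_m/2}$. Duality of the operator and trace norms gives $\sqrt F\le2^{-n_m/2}\kappa^{P_m}$, that is,
\begin{equation}
2P_m\log_2\kappa\ge n_m-\log_2(1/F).
\end{equation}
There are fewer than $N/w$ cuts, and each pulse crosses at most one. Summing over $m$ and using \cref{eq:moves} proves \cref{eq:lower}.

The block structure also shows that $\ket\psi$ has Schmidt rank at least $2^{n_m}$. A nonzero minor of that size is an analytic function of the gate angles, so the same rank bound holds for almost all angles. A $\CZ$ at most doubles the Schmidt rank, and any two-qubit gate at most quadruples it. For these two kinds of pulse, \cref{eq:lower} with $F=1$ therefore holds at almost all angles.

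Finally, consider an exact implementation on a line that uses only $\siSWAP$ pulses and $Z$ rotations. It acts on the one-excitation sector as a unitary $u$. Let $\mathcal E$ be the span of the sites to the left of cut $m$, and let $\Theta(u)$ be the sum of the principal angles between $\mathcal E$ and $u\mathcal E$. The sum of principal angles is a unitarily invariant metric on subspaces of a given dimension~\cite{Qiu}, so $\Theta(uv)\le\Theta(u)+\Theta(v)$. A crossing pulse has $\Theta=\pi/4$, and every other gate has $\Theta=0$. The target moves $n_m/2$ basis vectors out of $\mathcal E$, so it has $\Theta=n_m\pi/4$. Hence $P_m\ge n_m$, and $P\ge D(N-2D)$. This is $(2-o(1))G$ for $D\ll N$.

\section{Depth of an Orbital Rotation}\label{app:depth}

Measure time in steps of one two-pulse gate. Run stage 1 of $V$ at step 1, the $\CNOT$ from rung $k$ to rung $k+1$ at step $k+1$, and stage 3 on rung $k$ at step $k+2$. Rung $k$ is then free after step $k+2$.

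Run bracket $\ell$ of \cref{eq:regroup} at step $\lceil\ell/2\rceil+4$. By \cref{eq:triangle}, a factor of that bracket acts nontrivially on dual qubit $i$ only if $i-2\le\ell\le2N-i$. On rung $k$ we have $i\in\{2k-1,2k\}$, so all such factors fall between steps $k+3$ and $N+5-k$.

Run $V^\dagger$ as the mirror image of $V$, ending at step $N+7$. It first touches rung $k$ at step $N+6-k$. The three parts thus act on every rung in the correct order, and the total depth is at most $N+7$ steps, or $2N+14$ layers of pulses.

\end{document}
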